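# The Computational Limit of Semiparametric Inference with Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much computation is needed to estimate or test a regression coefficient in the presence of a nonparametric nuisance. The model is partially linear, the nuisance functions have smoothness $\alpha>1/4$ relative to a reproducing kernel, and cost is the number of kernel evaluations. With $n$ observations and $B\ge n$ evaluations, the minimax error over all adaptive randomized algorithms is $n^{-1/2}+B^{-4\alpha/(4\alpha+3)}$, up to logarithmic factors in the second term. Root-$n$ inference thus has a computational phase transition at $\alpha=3/4$. Above it, a bounded number of evaluations per observation is enough. Below it, the cost is $n^{1/2+3/(8\alpha)}$, which becomes quadratic as $\alpha$ decreases to $1/4$. The optimal procedure is a multilevel combination of divide-and-conquer and random projection. The lower bound rests on a new analysis of adaptive queries to low-rank Gaussian Gram matrices.

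**Key Words:** Computational limit, kernel methods, minimax optimality, partially linear model, random projection, semiparametric inference.

## 1 Introduction

Kernel methods are made feasible on large data sets by splitting the sample [24, 21], by sketching the kernel matrix [23, 14], or by reading only some of its columns [15, 20]. Each device has been shown to preserve optimal rates until some threshold is crossed.

Behind these thresholds lies the question emphasized by Liu, Shang and Cheng [14]: how little computation is compatible with optimal inference? They showed that a sketched kernel test is minimax optimal with $n^{2/(4m+1)}$ projections, where $m$ is the order of the kernel, and gave a sketch that fails with fewer. That result, like recent ones for fast two-sample tests [7, 8], concerns a particular procedure. Lower bounds against all algorithms with a budget of kernel evaluations were proved by Cesa-Bianchi, Mansour and Shamir [5] and by Fernández, Woodruff and Yasuda [10]. These concern the solution of a training problem on a given sample. They do not limit inference on a scalar, which need not involve solving that problem.

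In this paper we find the computational limit, over all algorithms, in the basic model for inference with a nonparametric nuisance:

$$y_i=\beta t_i+f(x_i)+\epsilon_i,\qquad t_i=g(x_i)+\eta_i,\qquad i=1,\dots,n. \tag{1.1}$$

The aim is to estimate $\beta$ or to test $H_0:\beta=\beta_0$. This model underlies Robinson's estimator [19] and double machine learning [6]. It has been studied for massive data in [25], and the data analysis in [14] ends by recommending a model of this type. Let $f$ and $g$ have smoothness $\alpha$, so that $s$ basis functions approximate them with squared error $s^{-2\alpha}$. Without computational constraints, series estimators are root-$n$ consistent when $\alpha>1/4$ [9], and $1/4$ is the known statistical boundary for functionals of this kind [18].

We show that, up to logarithmic factors, the number of kernel evaluations necessary and sufficient for root-$n$ inference is

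$$B^*=n^{\max\{1,\;1/2+3/(8\alpha)\}}. \tag{1.2}$$

We also determine the best accuracy available with fewer evaluations. There are two consequences. First, the usual strategy of projecting the whole sample onto one low-rank space costs $n^{1+1/(4\alpha)}$, and so is polynomially wasteful for every $\alpha>1/4$. Second, for $1/4<\alpha<3/4$, root-$n$ inference is statistically possible but impossible at near-linear cost. For an arbitrary bounded kernel with $f,g$ in its unit ball, $B^*=n^{5/4}$. To our knowledge, no computational lower bound of this kind was known for a semiparametric problem.

Our procedure makes a coarse projection on every observation and removes its bias by finer projections on progressively fewer observations. The telescoping construction comes from multilevel Monte Carlo [11, 1]. A block of size $N$ receives $N^{2/(4\alpha+1)}$ projections, the number that [14] associates with optimal testing.

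The lower bound is the main technical contribution. The hard instances of [5, 10] consist of clusters. They are too easy here, because an algorithm can concentrate on one cluster. We instead hide the confounding variables behind dense Gaussian features at many scales. Entries of Gaussian Gram matrices have been analyzed on patterns fixed in advance [3], and adaptive matrix-vector products with them are well understood [2]. We need adaptively chosen entries, when the number of points greatly exceeds the rank.

Section 2 specifies the model and the algorithms. Section 3 states the result on Gram matrices. Section 4 contains the procedure, its sharpness and examples. All proofs are in Section 5.

**Notation:** $\|\cdot\|$ is the Euclidean or operator norm, and $\langle X,Y\rangle=\sum_{ij}X_{ij}Y_{ij}$. Subscripts by index sets denote subvectors and submatrices, and $f_I=(f(x_i))_{i\in I}$. Constants $c,C$ depend only on $m$ and $\alpha$ and may change from line to line. Throughout, $n$ is sufficiently large. A quantity is *negligible* if it is $O(n^{-c})$ for every $c$.

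## 2 Partially Linear Model under a Kernel Budget

The triples $(x_i,t_i,y_i)$ are i.i.d. from (1.1). Let $K$ be a measurable kernel with separable reproducing kernel Hilbert space $\mathcal H$. Let $\mu_1\ge\mu_2\ge\cdots$ be its eigenvalues with respect to the law $P_X$ of $x_i$. Fix $m\ge1/2$ and $1/4<\alpha\le m$.

**Assumption A1.** *$K(x,x)\le1$ for all $x$, and $\mu_j\le j^{-2m}$ for all $j$.*

**Assumption A2.** *For $\psi\in\{f,g\}$ and all $\lambda\in(0,1]$,*
$$\inf_{h\in\mathcal H}\big\{\|\psi-h\|_{L^4(P_X)}^2+\lambda\|h\|_{\mathcal H}^2\big\}\le\lambda^{\alpha/m}.$$

**Assumption A3.** *$\mathbb E(\eta\mid x)=0$ and $\mathbb E(\epsilon\mid x,t)=0$. Also $\mathbb E(\eta^4\mid x)\le16$, $\mathbb E(\epsilon^4\mid x,t)\le16$, $\mathbb E\eta^2\ge1/4$ and $\mathbb E(\epsilon^2\mid x,t)\ge1/4$.*

When $m=1/2$, the eigenvalue condition holds automatically, since $\sum_j\mu_j\le1$. When $\alpha=m$, Assumption A2 holds on the unit ball of $\mathcal H$. Smaller $\alpha$ allows functions rougher than $\mathcal H$. Write $\mathcal P$ for the class of all kernels and distributions satisfying A1–A3.

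**Definition 2.1.** An algorithm with *budget* $B$ is given $m$, $\alpha$ and all pairs $(t_i,y_i)$. It accesses the design and the kernel only by requesting values $K(x_i,x_j)$, at most $B$ of them. Requests may be randomized and may depend on everything seen so far. All other computation is free.

This is the access model of [5, 10]. It includes subsampling, divide-and-conquer, Nyström methods, sketches of the kernel matrix and kernel gradient descent. Since reading the responses already takes $n$ steps, we assume $B\ge n$. The minimax error is

$$r_{n,B}=\inf\Big\{r:\ \text{some }\widehat\beta\text{ with budget }B\text{ has }\sup_{\mathcal P}\mathbb P(|\widehat\beta-\beta|>r)\le1/4\Big\}.$$

## 3 Adaptive Queries to Gaussian Gram Matrices

Put $\ell=\lceil\log^2n\rceil$, and let $\ell^2\le k\le n\le B\le n^2$ be integers. Let $\mathcal D$ be the set of powers of two in $[1,k/\ell^2]$, and put $D_d=\ell^2d$ for $d\in\mathcal D$. With $\nu=(2n^3)^{-2m}$, define

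$$Q=ZZ^\top+\sum_{d\in\mathcal D}\frac{k}{D_d}\sum_{r=1}^{\ell}H^{d,r}(H^{d,r})^\top+\nu\Gamma. \tag{3.1}$$

The matrices on the right are independent. Each $H^{d,r}$ is $n\times D_d$ with i.i.d. $N(0,1)$ entries. The matrix $\Gamma$ is symmetric, with i.i.d. $N(0,1)$ entries on and above the diagonal. Under $\mathbb P_\theta$, where $\theta\in\mathbb R^k$, the rows of $Z$ are independent with $z_i\sim N(u_i\theta,\mathrm{Id})$. The $u_i$ are fixed numbers with $u_i^2\le\ell$.

**Proposition 3.1.** *Let a deterministic algorithm adaptively read at most $B$ entries of $Q$, and let $T$ be its transcript of requests and answers. Suppose*
$$\rho^2\le\min\big\{k^{-1/2},\ k^{3/2}/(\ell^6B)\big\}.$$
*Let $\bar{\mathbb P}$ be the average of $\mathbb P_\theta$ over $\theta\in\{\pm\rho/\sqrt k\}^k$. Then the laws of $T$ under $\mathbb P_0$ and $\bar{\mathbb P}$ are within $C/\log n$ in total variation.*

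An observer of $N$ complete rows of $Z$ detects such a signal when $\rho^2$ reaches order $\sqrt k/N$. So $B$ entries are worth only about $B/k$ observations, however they are chosen.

The idea of the proof is as follows. If about $d$ entries in row $i$ are read, a shift of $z_i$ can be cancelled on those entries by moving row $i$ of the matrices $H^{d,r}$. These movements interact, and they depend on requests made later. We pass the interaction from one layer $r$ to the next, where it shrinks geometrically. The resulting change of Gaussian measure is anticipating, as in [17]. Its second-order term is controlled by Grothendieck's inequality and a union bound over signs, a device used for random graphs in [12]. The tail estimate needed for the union bound comes from the same change of measure.

## 4 Main Results

### 4.1 Choice of Projection

**Lemma 4.1.** *Let $I$ be a block of $N$ observations and $s\ge1$ an integer. There is a randomized rule, using only the design points in $I$ and at most $CNs\log(2s)$ kernel evaluations, that returns an orthogonal projection $\Pi$ on $\mathbb R^N$ of rank at most $Cs$ with*
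$$\mathbb E\Big(\tfrac1N\|(\mathrm{Id}-\Pi)\psi_I\|^2\Big)^2\le Cs^{-4\alpha},\qquad\psi\in\{f,g\}.$$

### 4.2 Multilevel Estimation and Testing

For $j\ge1$ put
$$n_j=2^j,\qquad s_j=\lceil n_j^{2/(4\alpha+1)}\rceil,\qquad\varepsilon_j=n_j^{-4\alpha/(4\alpha+1)}.$$
The blocks of level $j$ are the consecutive groups of $n_j$ observations. When such a block $I$ is used, let $\Pi_I$ be the projection from Lemma 4.1 with $s=s_j$, drawn with fresh randomness. For $v\in\mathbb R^n$ define
$$W_I(v)=\frac{t_I^\top(\mathrm{Id}-\Pi_I)v_I}{|I|},\qquad\Delta_I(v)=W_I(v)-\frac{W_{I'}(v)+W_{I''}(v)}2,$$
where $I'$ and $I''$ are the two halves of $I$.

Choose an integer $j_0$ with $j_*\le j_0\le\log\log n$, where $j_*$ is a large constant depending on $\alpha$.

Step 1. Let $\mathcal I_{j_0}$ consist of all $\lfloor n/n_{j_0}\rfloor$ blocks of level $j_0$.

Step 2. Let $j_1$ be the first $j$ with $\varepsilon_j\le1/(j_0\sqrt n)$. For $j_0<j\le j_1$, let $\mathcal I_j$ consist of the first $L_j=\lceil j^4n\varepsilon_j^2\rceil$ blocks of level $j$.

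Step 3. Writing "ave" for an average, compute
$$\widehat W(v)=\operatorname*{ave}_{I\in\mathcal I_{j_0}}W_I(v)+\sum_{j=j_0+1}^{j_1}\operatorname*{ave}_{I\in\mathcal I_j}\Delta_I(v),$$
$$\widehat\beta=\frac{\widehat W(y)}{\widehat W(t)},\qquad\widehat\sigma^2=n_{j_0}\operatorname*{ave}_{I\in\mathcal I_{j_0}}W_I(y-\widehat\beta t)^2.$$

**Theorem 4.2.** *The following hold uniformly over $\mathcal P$.*

*(a) The procedure uses at most $Cj_02^{j_0}n$ kernel evaluations if $\alpha>3/4$, and at most $C(\log n)^7n^{(4\alpha+3)/(8\alpha)}$ if $\alpha\le3/4$.*

*(b)*
$$\sqrt n(\widehat\beta-\beta)=\frac1{\mathbb E\eta^2}\cdot\frac1{\sqrt n}\sum_{i=1}^n\eta_i\epsilon_i+O_P(1/j_0).$$

*(c) If $j_0\to\infty$, then $\sqrt n\,\widehat W(t)(\widehat\beta-\beta)/\widehat\sigma\xrightarrow{d}N(0,1)$.*

Part (c) gives tests and confidence intervals. The leading term in (b) is that of an oracle who knows $f$ and $g$ and solves $\sum_i\eta_i\{y_i-\beta t_i-f(x_i)\}=0$. It is the efficient one for homoscedastic errors. For $\alpha>3/4$, a fixed $j_0$ gives the root-$n$ rate with $O(n)$ evaluations. Any budget with $B/n\to\infty$, however slowly, gives the oracle limit law.

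### 4.3 Sharpness

**Theorem 4.3.** *Let $n\le B\le n^2$. There is a number $\beta_n$ with*
$$|\beta_n|\ge c(\log n)^{-4\alpha-14}B^{-4\alpha/(4\alpha+3)}$$
*such that every test $\phi$ with budget $B$ satisfies*
$$\sup_{\mathcal P:\ \beta=0}\mathbb P(\phi=1)+\sup_{\mathcal P:\ \beta=\beta_n}\mathbb P(\phi=0)\ge1-C/\log n.$$
*This remains true when $x$, $\eta$ and $\epsilon$ are independent and the errors are Gaussian.*

The null distributions in the proof make $y$ and $t$ independent given $x$. The bound therefore also applies to conditional independence testing and to estimation of the expected conditional covariance.

**Corollary 4.4.** *For all $B\ge n$,*
$$c\Big\{n^{-1/2}+(\log n)^{-C}B^{-\frac{4\alpha}{4\alpha+3}}\Big\}\le r_{n,B}\le C\Big\{n^{-1/2}+(\log n)^{C}B^{-\frac{4\alpha}{4\alpha+3}}\Big\}.$$

Equating the two terms gives (1.2). The rate has a simple interpretation, which the proofs do not use. It is the rate for a quadratic functional when the $j$th Fourier coefficient is observed with variance $j/B$. A budget thus acts like an inverse problem of degree $1/2$, which moves the usual elbow from $1/4$ to $3/4$; compare [4].

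### 4.4 Examples

Table 1 compares the limit with the cost of a single projection of the whole sample. That projection has rank of order $n^{1/(4\alpha)}$, to make the bias of order $n^{-1/2}$.

| Nuisance functions | Single projection | Computational limit |
|---|---|---|
| $1/4<\alpha\le3/4$ | $n^{1+1/(4\alpha)}$ | $n^{1/2+3/(8\alpha)}$ |
| Unit ball of any bounded kernel | $n^{3/2}$ | $n^{5/4}$ |
| Unit ball, $m=1$ | $n^{5/4}$ | $n$ |
| Unit ball, $m=2$ | $n^{9/8}$ | $n$ |

Table 1: Kernel evaluations for root-$n$ inference, up to logarithmic factors.

The lower bound is a worst case over $\mathcal P$ in the model of Definition 2.1. It does not restrict methods that exploit a formula for a particular kernel, such as random Fourier features or banded spline solvers. The class $\mathcal P$ also omits the bounded-eigenfunction condition of [14]. We do not determine the exact power of the logarithm.

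## 5 Proof of main results

### 5.1 Proof of Lemma 4.1

We use the main theorem of Musco and Musco [15, Section 4]. Let $\mathbf K$ be an $N\times N$ positive semidefinite matrix, $\gamma>0$ and $\delta\in(0,1/32)$. Put $\widehat d=\max\{1,\operatorname{tr}\mathbf K(\mathbf K+\gamma\mathrm{Id})^{-1}\}$. With probability at least $1-3\delta$, their algorithm reads $O(N\widehat d\log(\widehat d/\delta))$ entries and returns $\widetilde{\mathbf K}$ with
$$\widetilde{\mathbf K}\preceq\mathbf K\preceq\widetilde{\mathbf K}+\gamma\mathrm{Id}.$$
Take $\mathbf K=[K(x_i,x_j)]_{i,j\in I}$, $\lambda=s^{-2m}$, $\gamma=N\lambda$ and $\delta=s^{-4m}/100$.

We first bound $\widehat d$. Split $\mathbf K=\mathbf K_1+\mathbf K_2$, where $\mathbf K_1$ comes from the first $s$ eigenfunctions. The map $X\mapsto\operatorname{tr}X(X+\gamma\mathrm{Id})^{-1}$ is subadditive on positive semidefinite matrices, and $x/(x+\gamma)$ is concave. Hence
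$$\widehat d\le s+\sum_{i\in I}\frac{(\mathbf K_2)_{ii}}{(\mathbf K_2)_{ii}+\gamma}.$$
The summands are independent and lie in $[0,1]$. Their total mean is at most $\sum_{j>s}\mu_j/\lambda\le Cs$; for $m=1/2$ use $\sum_j\mu_j\le1$. By Chernoff's bound, $\widehat d\le C_1s$ except with probability $e^{-s}$, for a constant $C_1$.

Stop the algorithm and set $\Pi=0$ if it exceeds $CNs\log(2s)$ evaluations. Otherwise let $\Pi$ project onto the leading $\min\{N,\lceil2C_1s\rceil\}$ eigenvectors of $\widetilde{\mathbf K}$. Write $\Pi^\perp=\mathrm{Id}-\Pi$. At most $2\widehat d$ eigenvalues of $\mathbf K$ exceed $\gamma$. So, outside an event of probability $Cs^{-4m}$, we have $\|\Pi^\perp\mathbf K\Pi^\perp\|\le2N\lambda$, and therefore
$$\|\Pi^\perp h_I\|^2/N\le2\lambda\|h\|_{\mathcal H}^2\quad\text{for all }h\in\mathcal H.$$
On the exceptional event the left side is still at most $\|h\|_{\mathcal H}^2$.

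By A2, choose $h$ with $\|\psi-h\|_{L^4}^2+\lambda\|h\|_{\mathcal H}^2\le2s^{-2\alpha}$. Then
$$\mathbb E\big(\|\Pi^\perp\psi_I\|^2/N\big)^2\le C\big\{\|\psi-h\|_{L^4}^4+(\lambda^2+s^{-4m})\|h\|_{\mathcal H}^4\big\}\le Cs^{-4\alpha}.\qquad\square$$

### 5.2 Proof of Theorem 4.2

(a) For $j_0<j\le j_1$ we have $\varepsilon_j\ge1/(2j_0\sqrt n)$, so $L_j\le5j^4n\varepsilon_j^2$. Thus
$$L_jn_j\le5j^4n\,n_j^{-(4\alpha-1)/(4\alpha+1)}\le n$$
when $j_*$ is large, and the required blocks exist. By Lemma 4.1 the total cost is at most
$$Cj_02^{j_0}n+C\sum_{j=j_0+1}^{j_1}L_jn_js_j\,j\ \le\ Cj_02^{j_0}n+Cn\sum_{j\le j_1}j^5n_j^{(3-4\alpha)/(4\alpha+1)}.$$
For $\alpha>3/4$ the series converges. For $\alpha\le3/4$, use $j_1\le C\log n$ and $n_{j_1}\le2(j_0\sqrt n)^{(4\alpha+1)/(4\alpha)}$.

(b) By linearity, $\widehat\beta-\beta=\widehat W(f+\epsilon)/\widehat W(t)$. For a block $I$ of level $j$, dropping the subscript $I$ on the right, put
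$$X_I=W_I(f+\epsilon)-\frac{\eta_I^\top\epsilon_I}{n_j}=\frac{g^\top\Pi^\perp f+g^\top\Pi^\perp\epsilon+\eta^\top\Pi^\perp f-\eta^\top\Pi\epsilon}{n_j}.$$
Apply Lemma 4.1 and Cauchy–Schwarz to the first term. For the others, condition on the design and use A3. This gives
$$\mathbb EX_I^2\le C\big(s_j^{-4\alpha}+s_j^{-2\alpha}/n_j+s_j/n_j^2\big)\le C\varepsilon_j^2. \tag{5.1}$$

The terms $\eta^\top\epsilon$ cancel in $\Delta_I(f+\epsilon)$, which equals $X_I-(X_{I'}+X_{I''})/2$. Hence $\widehat W(f+\epsilon)$ is the mean of $\eta_i\epsilon_i$ over the base blocks plus a remainder. The expectation of the remainder telescopes to $\mathbb EX_I$ at level $j_1$, which is $O(\varepsilon_{j_1})$. The terms within each average are independent, so the standard deviation of the remainder is at most
$$C\varepsilon_{j_0}\sqrt{n_{j_0}/n}+C\sum_{j>j_0}\varepsilon_j/\sqrt{L_j}\le\frac{C}{j_0\sqrt n}.$$
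Fewer than $n_{j_0}$ observations lie outside the base blocks. Therefore
$$\sqrt n\,\widehat W(f+\epsilon)=n^{-1/2}\sum_{i=1}^n\eta_i\epsilon_i+O_P(1/j_0).$$

For the denominator, put
$$Y_I=W_I(t)-\frac{\|\eta_I\|^2}{n_j}=\frac{\|\Pi^\perp g\|^2+2\eta^\top\Pi^\perp g-\eta^\top\Pi\eta}{n_j}.$$
Since $\mathbb E(\eta^\top\Pi\eta)^2\le Cs_j^2$, we have $\mathbb EY_I^2\le Cs_j\varepsilon_j^2$. The same argument gives
$$\widehat W(t)=\mathbb E\eta^2+O_P\big(\sqrt{s_{j_1}}\,\varepsilon_{j_1}+\sqrt{s_{j_1}/n}\big).$$
Now $s_{j_1}\le C(j_0\sqrt n)^{1/(2\alpha)}$ and $\alpha>1/4$, so this error is $O_P(n^{-c})$ for some $c>0$. This proves (b).

(c) On a base block,
$$W_I(y-\widehat\beta t)=\eta_I^\top\epsilon_I/n_{j_0}+X_I-(\widehat\beta-\beta)W_I(t).$$
Assumption A2 with $\lambda=1$ gives $\|g\|_{L^4}\le2$, so $\mathbb EW_I(t)^2\le C$. After multiplication by $n_{j_0}$, the last two terms have average square $O_P(n_{j_0}\varepsilon_{j_0}^2+n_{j_0}/n)=o_P(1)$. Since $\mathbb E\eta^4\epsilon^4\le256$, Chebyshev's inequality gives $\widehat\sigma^2=\mathbb E\eta^2\epsilon^2+o_P(1)$. Also $\mathbb E\eta^2\epsilon^2\ge1/16$. The claim follows from (b) and Lyapunov's theorem. $\square$

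### 5.3 Proof of Proposition 3.1

Write $\omega=(Z,(H^{d,r}),\Gamma)$, and put $E^{d,r}=H^{d,r}(H^{d,r})^\top/D_d-\mathrm{Id}$. For $c\in\{1,2\}$, let $\mathcal R_c$ be the set of $\omega$ satisfying:

- (R1) $\|E^{d,r}_{JJ}\|\le c/16$ for all $d,r$ and all $|J|\le2d$;
- (R2) $\|Z_J\|\le4c\sqrt k$ for all $|J|\le k/\ell^2$, where $Z_J$ consists of the rows in $J$;
- (R3) $\max_{i,j}|\Gamma_{ij}|\le c\ell$.

For $j\le D$, the singular values of a standard Gaussian $j\times D$ matrix lie within $\sqrt j+\sigma$ of $\sqrt D$, except with probability $2e^{-\sigma^2/2}$ [22, Corollary 5.35]. Take $\sigma=\sqrt{D_d}/50$ for (R1) and $\sigma=\sqrt k$ for (R2), and sum over $J$. This shows that $\mathbb P_\theta(\mathcal R_1^c)$ is negligible, uniformly for $\|\theta\|\le1$.

Let $J_i$ be the set of $j$ such that $Q_{ij}$ or $Q_{ji}$ is read during the entire run. Call $(J_i)_{i\le n}$ the *query graph*. We have $\sum_i|J_i|\le2B$. For $d\in\mathcal D$ put
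$$V_d=\{i:d/2<|J_i|\le d\},\qquad U_d=\{i:|J_i|>d/2\},\qquad p_d=4B/d.$$
Then $V_d\subset U_d$, $|U_d|\le p_d$ and $p_d\ge1$. Call $i$ a *hub* if $|J_i|>\max\mathcal D$. There are at most $4\ell^2B/k$ hubs.

**Step 1: moving the queried entries.** Fix a query graph and $d\in\mathcal D$, and drop $d$ from the notation. An *array* is a complex $n\times n$ matrix $b$ with $b_{ij}=0$ unless $i\in V$ and $j\in J_i$. Let $[X]$ be the array obtained from a matrix $X$ by zeroing all other entries. Let $\|b\|_*$ be the largest Euclidean norm of a row of $b$.

Take an integer $1\le q\le\ell/2$ and an array $b$ with
$$\|b\|_*\le\zeta\le D/(8\sqrt d). \tag{5.2}$$
Starting from $b^q=b$, define for $q\le r\le\ell$
$$A^r=b^r/D,\qquad\delta^r=A^rH^r,\qquad b^{r+1}=-[b^rE^r]-\tfrac12[\delta^r(\delta^r)^\top].$$

Replace $H^r$ by $H^r+\delta^r=(\mathrm{Id}+A^r)H^r$. Its Gram matrix changes by
$$b^r(\mathrm{Id}+E^r)+(\mathrm{Id}+E^r)(b^r)^\top+\delta^r(\delta^r)^\top.$$
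The rows of $b^r$ and $\delta^r$ outside $V$ vanish. So on a queried pair $(i,j)$, including the case $i=j$, this change equals $(b^r-b^{r+1})_{ij}+(b^r-b^{r+1})_{ji}$. Finally, add $k(b^{\ell+1}_{ij}+b^{\ell+1}_{ji})/(\nu D)$ to each queried $\Gamma_{ij}$. The changes telescope, and
$$\text{each queried }Q_{ij}\text{ changes by exactly }(k/D)(b_{ij}+b_{ji}). \tag{5.3}$$

Let $\omega\in\mathcal R_2$. By (R1), the rows of $\delta^r$ satisfy $\|\delta_i^r\|^2\le\frac98\|b^r\|_*^2/D$, and
$$\|b^{r+1}\|_*\le\tfrac18\|b^r\|_*+\tfrac9{16}\sqrt d\,\|b^r\|_*^2/D.$$
By (5.2) and induction, $\|b^r\|_*\le4^{q-r}\zeta$. In particular, the shift of $\Gamma$ is negligible.

Each column of $A^r_{VV}$ has at most $d$ nonzero entries, so $\|A^r_{VV}\|\le\sqrt d\,\|A^r\|_*\le1/8$. Since $\det(\mathrm{Id}+A^r)=\det(\mathrm{Id}+A^r_{VV})$, the matrix $\mathrm{Id}+A^r$ is invertible. The power series of the logarithm gives
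$$D\,|\log\det(\mathrm{Id}+A^r)-\operatorname{tr}A^r|\le D\|A^r\|_F^2\le p\|b^r\|_*^2/D. \tag{5.4}$$

The matrix $A^r$ depends only on $b$ and on the layers before $r$. For real $b$ and the fixed graph, the transformation is therefore triangular and injective on $\mathcal R_2$, with Jacobian $\prod_r\det(\mathrm{Id}+A^r)^D$. Let $e^{\Lambda(b)}$ be this Jacobian times the ratio of the Gaussian density at the image to that at $\omega$. Since $\langle\delta^r,H^r\rangle=\langle b^r,E^r\rangle+D\operatorname{tr}A^r$,
$$\Lambda(b)=\sum_{r=q}^\ell\Big\{-\langle b^r,E^r\rangle-\tfrac12\langle\delta^r,\delta^r\rangle+D\big(\log\det(\mathrm{Id}+A^r)-\operatorname{tr}A^r\big)\Big\}+\Lambda_\Gamma.$$
Here $\Lambda_\Gamma$ is the contribution of the shift of $\Gamma$. It is a polynomial in $b$, and it is negligible by (R3). We use the same formula for complex $b$, where it is holomorphic.

Define real arrays by $S^{\ell+1}=0$ and $S^r=[E^r]-[S^{r+1}E^r]$. They do not depend on $b$, and (R1) gives $\|S^r\|_*\le1/7$. By symmetry of $E^r$,
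$$\langle b^r,S^r\rangle=\langle b^r,E^r\rangle+\langle b^{r+1},S^{r+1}\rangle+\tfrac12\langle\delta^r(\delta^r)^\top,S^{r+1}\rangle. \tag{5.5}$$
Put
$$\kappa_r=\frac1p\max_{v_i,v_j'\in\{\pm1\}}\sum_{i\in V,\,j\in U}S^r_{ij}v_iv_j',\qquad\Sigma_q=\sum_{r=q}^\ell16^{q-r}(1+\kappa_{r+1}).$$
The bound on $\|S^r\|_*$ gives $\kappa_r\le\sqrt n$.

Grothendieck's inequality [16] says that replacing $v_iv'_j$ by inner products of real vectors of norm at most one increases this maximum by a factor less than 2. Applying it to real and imaginary parts gives
$$|\langle\delta^r(\delta^r)^\top,S^{r+1}\rangle|\le4p\,\kappa_{r+1}\max_i\|\delta^r_i\|^2.$$
Sum (5.5) over $r$ and use (5.4). On $\mathcal R_2$ we obtain
$$|\Lambda(b)+\langle b,S^q\rangle|\le C\,\frac{p\zeta^2}{D}\,\Sigma_q+1. \tag{5.6}$$

**Step 2: bounding $\kappa_r$.** Fix $d$ and $q\le\ell/2$. Fix vectors $v,v'\in\{0,\pm1\}^n$, each with at most $p$ nonzero entries. On the event $\mathcal A=\mathcal R_2\cap\{V=\operatorname{supp}v\}$, apply Step 1 with the query graph of $\omega$ and the array $b=[-\ell\,vv'^\top]$. Condition (5.2) holds with $\zeta=\ell\sqrt d$, and then $\zeta^2/D=1$.

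By (5.3), the queried entries change by the corresponding entries of the matrix
$$\Xi=-(k\ell/D)(vv'^\top+v'v^\top),$$
which does not depend on $\omega$. Given the image point, run the algorithm on its matrix $Q$ minus $\Xi$. By induction on the requests, this reproduces the transcript of $\omega$, and hence its query graph. So the transformation is injective on all of $\mathcal A$. Changing variables separately for each of the finitely many graphs gives
$$\mathbb E_0[e^{\Lambda(b)}1_{\mathcal A}]\le1.$$
Thus $\mathbb P_0(\mathcal A\cap\{\Lambda(b)>2p\ell\})\le e^{-2p\ell}$.

There are at most $(2n+1)^{2p}\le e^{p\ell}$ pairs $(v,v')$. Take a union bound over them, over $d$ and over $q$. This yields an event $\mathcal G\subset\mathcal R_2$, with $\mathbb P_0(\mathcal G^c)$ negligible, on which $\Lambda(b)\le2p\ell$ in all these cases. Choose $v,v'$ to attain $\kappa_q$. Then (5.6) gives, on $\mathcal G$,
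$$\kappa_q\le3+C\Sigma_q/\ell\qquad(q\le\ell/2).$$

Let $\bar\kappa=\max_r2^{-r}\kappa_r$. For $r>\ell/2$ we have $2^{-r}\kappa_r\le1$, because $\kappa_r\le\sqrt n$. Also $2^{-q}\Sigma_q\le2+3\bar\kappa$. Hence
$$\bar\kappa\le3/2+C(2+3\bar\kappa)/\ell,$$
so $\bar\kappa\le2$. We conclude that
$$\kappa_1+\Sigma_1\le C\quad\text{on }\mathcal G,\text{ for every }d\in\mathcal D. \tag{5.7}$$

**Step 3: cancelling the signal.** Let $\|\theta\|\le1$ and $\omega\in\mathcal R_2$. Define $\Psi_\theta(\omega)$ using the query graph of $\omega$, as follows. Replace $z_i$ by $z_i+u_i\theta$ for every $i$ that is not a hub. For each $d$, apply Step 1 with $q=1$ and
$$b_{ij}=-\frac{D_d}{k}\,u_i\big(z_j^\top\theta+\chi_ju_j\,\theta^\top\theta\big),\qquad i\in V_d,\ j\in J_i.$$
Here $z_j$ is the original row. We set $\chi_j=1/2$ for $j\in V_d$, $\chi_j=1$ for $j\in V_{d'}$ with $d'>d$, and $\chi_j=0$ otherwise. The shifts of $\Gamma$ from different $d$ are added. By (R2),
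$$\|b\|_*\le9D_d\sqrt{\ell/k}\,\|\theta\|.$$
So (5.2) holds with $\zeta=9D_d\sqrt{\ell/k}$, and $p_d\zeta^2/D_d=324\,\ell^3B/k$.

By (5.3), these movements cancel the change of $ZZ^\top$ on every queried pair. Thus $\Psi_\theta$ preserves the transcript. The image therefore determines the graph, and $\Psi_\theta$ is injective on $\mathcal R_2$. The map remains triangular, with $Z$ placed first. Consequently, for measurable $\mathcal A\subset\mathcal R_2$,
$$\mathbb P_\theta(\Psi_\theta(\mathcal A))=\mathbb E_0[e^{\Lambda_\theta}1_{\mathcal A}]. \tag{5.8}$$
Here $\Lambda_\theta$ is the sum of the layer terms of Step 1 over $d$, the negligible term from $\Gamma$, and
$$\sum_{i\text{ hub}}\big(u_iz_i^\top\theta-\tfrac12u_i^2\,\theta^\top\theta\big).$$
The other rows of $Z$ contribute nothing, because their shift equals the shift of their mean.

The same formulas and bounds hold for complex $\theta$ in the unit ball. There $\Lambda_\theta$ is holomorphic, and $\Lambda_0=0$. We compare it with a linear function of $\theta$:

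- The quadratic hub terms total at most $2\ell^3B/k$.
- For each $d$, the part of $\langle b,S^1\rangle$ that is quadratic in $\theta$ involves only columns in $U_d$. It is at most $(D_d/k)\ell p_d\kappa_1=4\ell^3\kappa_1B/k$.
- For each $d$, the error in (5.6) is at most $C\ell^3\Sigma_1B/k$.

Put $a=\ell^5B/k$. Since $|\mathcal D|\le\ell$, (5.7) shows that on $\mathcal G$ the function $\Lambda_\theta$ differs from a linear function by at most $a$ throughout the ball. By Cauchy's estimates, its homogeneous part of degree $j\ge2$ is bounded by $a\|\theta\|^j$. So on $\mathcal G$, for real $\|\theta\|\le1/2$,
$$\Lambda_\theta=\xi^\top\theta-\theta^\top M\theta+F(\theta,\theta,\theta)+R_\theta,\qquad|R_\theta|\le2a\|\theta\|^4. \tag{5.9}$$
Here $\xi$, $M$ and $F$ depend on $\omega$. The matrix $M$ is symmetric with $\|M\|\le a$. The form $F$ is symmetric and trilinear, with norm at most $5a$ by polarization.

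On all of $\mathcal R_2$, the bounds $\kappa_r\le\sqrt n$ and $\|S^1\|_*\le1/7$ give $|\Lambda_\theta|\le n^3$ on the ball. By the Schwarz lemma,
$$|\Lambda_\theta|\le n^3\|\theta\|\quad\text{on }\mathcal R_2. \tag{5.10}$$

**Step 4: two moment estimates.** By (5.8), $\mathbb E_0[e^{\Lambda_\theta}1_{\mathcal G}]\le1$. Take $\theta=\pm a^{-1/2}e_j$, where $e_j$ is a coordinate vector. Then (5.9) gives $\mathbb E_0[e^{|\xi_j|/\sqrt a}1_{\mathcal G}]\le C$. Hence
$$\mathbb E_0[\xi_j^21_{\mathcal G}]\le Ca,\qquad\mathbb E_0[\xi_j^41_{\mathcal G}]\le Ca^2. \tag{5.11}$$

We next show that $\mathcal R_1\subset\Psi_\theta(\mathcal R_2)$ when $\|\theta\|\le n^{-7}$. Take $\widetilde\omega\in\mathcal R_1$, and undo the transformation using the query graph of $\widetilde\omega$. First undo the shift of $Z$. The result satisfies (R2) with $c=2$, so the initial arrays have $\|b\|_*\le n^{-6}$.

Then put $H^r=(\mathrm{Id}+A^r)^{-1}\widetilde H^r$, one layer at a time. As long as $\|b^r\|_*\le n^{-6}$, we have $\|H^r-\widetilde H^r\|\le n^{-4}$. So (R1) holds for this layer with $c=2$, and the contraction of Step 1 applies to $b^{r+1}$. Finally, undo the negligible shift of $\Gamma$.

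The resulting $\omega$ lies in $\mathcal R_2$, and its matrix $Q$ agrees with that of $\widetilde\omega$ on the query graph of $\widetilde\omega$. So the two points have the same transcript, and $\Psi_\theta(\omega)=\widetilde\omega$.

It follows from (5.8) and (5.10) that $\mathbb E_0[e^{\Lambda_\theta}1_{\mathcal G}]-1$ is negligible for $\|\theta\|\le n^{-7}$. Put $\sigma=n^{-7}$. By (5.10) and Cauchy's estimates,
$$\tfrac12\big(e^{\Lambda_{\sigma e_j}}+e^{\Lambda_{-\sigma e_j}}\big)=1+\sigma^2\big(\tfrac12\xi_j^2-M_{jj}\big)+O(n^{12}\sigma^4).$$
Take expectations on $\mathcal G$, divide by $\sigma^2$, and sum over $j\le k$. This gives
$$\big|\mathbb E_0\big[(\tfrac12\|\xi\|^2-\operatorname{tr}M)1_{\mathcal G}\big]\big|\le C/n. \tag{5.12}$$

**Step 5: averaging over $\theta$.** Put $\tau=\rho/\sqrt k$, and let $\pi$ be uniform on $\{\pm\tau\}^k$, the classical prior of Ingster [13]. On $\mathcal G$ define $L=\int e^{\Lambda_\theta}d\pi$. Let $\pi'$ have density proportional to $e^{\xi^\top\theta}$ with respect to $\pi$. It is a product measure with means $\bar\theta_j=\tau\tanh(\tau\xi_j)$, so $\|\bar\theta\|\le\min\{\rho,\tau^2\|\xi\|\}$. By Jensen's inequality,
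$$\log L\ge\sum_j\log\cosh(\tau\xi_j)+\int(\Lambda_\theta-\xi^\top\theta)\,d\pi'.$$

Independence of the coordinates gives
$$\int\theta^\top M\theta\,d\pi'\le\tau^2\operatorname{tr}M+2a\|\bar\theta\|^2.$$
For the cubic term, expand about $\bar\theta$. The terms containing $\bar\theta$ are at most $Ca\rho^2\|\bar\theta\|$ in absolute value. The centered term is $\sum_jF(e_j,e_j,e_j)\int(\theta_j-\bar\theta_j)^3d\pi'$. It obeys the same bound, since each third moment is at most $2\tau^2|\bar\theta_j|$ in absolute value. Using $\log\cosh x\ge x^2/2-x^4/12$, we get
$$\log L\ge\tau^2\big(\tfrac12\|\xi\|^2-\operatorname{tr}M\big)-C\Big(\tau^4\sum_j\xi_j^4+a\tau^4\|\xi\|^2+a\rho^2\tau^2\|\xi\|+a\rho^4\Big).$$

Let $\Theta=a\rho^2/\sqrt k$. The hypothesis on $\rho$ gives $\Theta\le1/\ell$ and $a\rho^4=\Theta\sqrt k\rho^2\le1/\ell$. By (5.11) and (5.12),
$$-\mathbb E_0[1_{\mathcal G}\log L]\le C\big(n^{-1}+\Theta^2+\Theta\sqrt{a\rho^4}+a\rho^4\big)\le C/\ell.$$
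Now $(1-x)_+^2/2\le x-1-\log x$ for $x>0$, and $\mathbb E_0[L1_{\mathcal G}]\le1$. Hence $\mathbb E_0[(1-L)_+^21_{\mathcal G}]\le C/\ell$.

Since $\Psi_\theta$ preserves $T$, (5.8) gives $\bar{\mathbb P}(T\in\mathcal E)\ge\mathbb E_0[L1_{\mathcal G}1_{T\in\mathcal E}]$ for every measurable $\mathcal E$. The total variation distance is therefore at most
$$\mathbb P_0(\mathcal G^c)+\mathbb E_0[(1-L)_+1_{\mathcal G}]\le C/\sqrt\ell.\qquad\square$$

### 5.4 Proof of Theorem 4.3

Put
$$k=\lceil B^{2/(4\alpha+3)}\rceil,\qquad\rho^2=\ell^{-2\alpha-7}k^{-2\alpha},\qquad w=\ell^{-1}(16\ell k)^{-2m}.$$
Since $\alpha>1/4$, we have $\ell^2\le k\le n$, and $\rho$ satisfies the hypothesis of Proposition 3.1.

**The distributions.** Let $\theta=0$ or $\theta\in\{\pm\rho/\sqrt k\}^k$. Draw $t$ and $y$ independently from $N(0,1)$, and put $u=(t+y)/\sqrt2$. Draw $z\sim N(u\theta,\mathrm{Id})$. Independently, draw standard Gaussian vectors $h^{d,r}\in\mathbb R^{D_d}$ and a label $\iota$ uniform on $\{1,\dots,N_0\}$, where $N_0=n^3$. The design point is $x=(z,(h^{d,r}),\iota)$.

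Write $\varsigma=1/(1+\|\theta\|^2)$. Given $x$, the pair $(t,y)$ is Gaussian. Both means equal $\varsigma\theta^\top z/\sqrt2$, both variances equal $(1+\varsigma)/2$, and the covariance is $(\varsigma-1)/2$. So (1.1) holds with
$$\beta=-\frac{\|\theta\|^2}{2+\|\theta\|^2},\qquad g(x)=\frac{\varsigma\,\theta^\top z}{\sqrt2},\qquad f=(1-\beta)g.$$
The errors are Gaussian, independent of each other and of $x$, and satisfy A3. Set $\beta_n=-\rho^2/(2+\rho^2)$, which has the stated size.

Now condition the design on $\|z\|^2\le4k$ and $\|h^{d,r}\|^2\le2D_d$ for all $d,r$. This removes negligible probability and leaves the conditional law of $(t,y)$ given $x$ unchanged.

**The kernel.** Let $\Gamma^0$ be a symmetric $N_0\times N_0$ matrix with i.i.d. $N(0,1)$ entries on and above the diagonal. Condition it on $\|\Gamma^0\|\le3\sqrt{N_0}$, which fails with negligible probability. Define
$$K(x,x')=w\Big\{z^\top z'+\sum_{d,r}\frac k{D_d}(h^{d,r})^\top h'^{d,r}+\nu\big(\Gamma^0_{\iota\iota'}+3\sqrt{N_0}\,1_{\iota=\iota'}\big)\Big\}.$$
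This is a positive semidefinite kernel with $K(x,x)\le4wk\ell^2\le1$.

By independence and symmetry, the second-moment operator of its feature vector is block diagonal. Conditioning at most doubles second moments. So its eigenvalues fall into three groups:

- $k$ eigenvalues at most $4w$;
- for each $d$, $\ell D_d$ eigenvalues at most $2wk/D_d$;
- $N_0$ eigenvalues at most $\nu=(2N_0)^{-2m}$.

For $\sigma>0$, the number in the first two groups that exceed $\sigma$ is at most
$$8\ell k\min\{1,w/\sigma\}\le8\ell k(w/\sigma)^{1/(2m)}\le\tfrac12\sigma^{-1/(2m)}.$$
The third group contributes at most $\frac12\sigma^{-1/(2m)}$ as well. Hence $\mu_j\le j^{-2m}$, and A1 holds.

For $\psi\in\{f,g\}$ we have $\|\psi\|_{L^4}^2\le5\rho^2$ and $\|\psi\|_{\mathcal H}^2\le\rho^2/w$. Taking $h=0$ or $h=\psi$, the infimum in A2 is at most
$$5\rho^2\min\{1,\lambda/w\}\le5\rho^2(\lambda/w)^{\alpha/m}\le\lambda^{\alpha/m}.$$
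Thus all these instances belong to $\mathcal P$.

**Indistinguishability.** Average over $\Gamma^0$ under both hypotheses, and over $\theta$ under the alternative. The labels $\iota_1,\dots,\iota_n$ are distinct except with probability $1/n$. Hence, up to total variation $C/n$, the experiment is the following. The pairs $(t_i,y_i)$ are i.i.d. standard Gaussian under both hypotheses. Given them, the kernel matrix is $w(Q+3\nu\sqrt{N_0}\,\mathrm{Id})$, with $Q$ as in (3.1).

Except with negligible probability, $u_i^2\le\ell$ for all $i$. Condition on the pairs $(t_i,y_i)$ and on the random seed of the test. The test becomes a deterministic algorithm that reads at most $B$ entries of $Q$. By Proposition 3.1, its two average error probabilities sum to at least $1-C/\log n$. $\square$

### 5.5 Proof of Corollary 4.4

For the upper bound, apply Theorem 4.2 with $j_0=j_*$ to the first $N$ observations. This gives error $CN^{-1/2}$ with probability at least $3/4$. If $\alpha>3/4$, the budget permits $N=\lfloor n/C\rfloor$. Otherwise it permits
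$$N=\min\Big\{n,\ \big\lfloor(B/(C\log^7n))^{8\alpha/(4\alpha+3)}\big\rfloor\Big\}.$$

For the lower bound, first take $f=g=0$ and standard Gaussian errors. The laws of the full sample at $\beta=0$ and at $\beta=c/\sqrt n$ have Kullback–Leibler divergence $c^2/2$. So $r_{n,B}\ge c'n^{-1/2}$ for every $B$.

This settles the case $B>n^2$, where $B^{-4\alpha/(4\alpha+3)}\le n^{-1/2}$. Suppose $B\le n^2$. If $r_{n,B}<|\beta_n|/2$, rounding the estimator to the nearer of $0$ and $\beta_n$ would give a test whose errors sum to at most $1/2$. This contradicts Theorem 4.3. $\square$
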